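\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[textwidth=15cm,hcentering]{geometry}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\E}{\mathscr{E}}
\newcommand{\h}{\widehat}
\newcommand{\GT}{\h{\mathrm{GT}}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Et}{\operatorname{\acute{E}t}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\holim}{\operatorname*{holim}}
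\newcommand{\cut}[2]{\langle #1\,|\,#2\rangle}

\title{The Galois action on the little $2$-disks operad is not unstably motivic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Galois actions carried by algebraic models of the little $2$-disks operad. For any model in schemes, stacks, simplicial schemes or Morel--Voevodsky motivic spaces, the homomorphism from the Galois group to the Grothendieck--Teichm\"uller group lands in the subgroup of order two generated by complex conjugation. The faithful action constructed by Horel therefore has no geometric origin of this kind. We also show that the action of little disks on double loop spaces does not lift to an action of a motivic operad on $\PP^1$-loop spaces.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a subfield of $\C$ and let $G_k$ be its absolute Galois group. We prove the following.

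\begin{theo*}[\ref{main}]
Let $P$ be an operad in schemes, stacks or motivic spaces over $k$ whose complex points are weakly equivalent to the little $2$-disks operad $\E_2$. Then the action of $G_k$ on the \'etale homotopy type of $P$ is given by a homomorphism
\[G_k\longrightarrow\Z/2\longrightarrow\GT,\]
where the second map is the inclusion of complex conjugation. Conversely, every continuous character $G_k\to\Z/2$ comes from a model of $\E_2$.
\end{theo*}

The background is as follows.

\subsection*{The Galois action}

Horel \cite{Hor} identified the group of homotopy automorphisms of the profinite completion of $\E_2$ with the Grothendieck--Teichm\"uller group $\GT$. As $G_\Q$ embeds in $\GT$, it acts faithfully on this completion. He presented this as evidence for a conjecture, for which he refers to \cite{Mor}: there should be an operad in schemes over $\Q$, or in some generalization of schemes, whose complex points model $\E_2$. Its \'etale homotopy type would then account for the Galois action.

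\subsection*{Algebraic models}

The spaces of $\E_2$ have the homotopy types of the configuration spaces of the affine line. The composition maps cannot be algebraic on these varieties, because they would give non-constant maps from $\Gm$ to $\PP^1-\{0,1,\infty\}$. This leaves open the possibility of choosing other objects with the same homotopy types, and there is a very large supply of them. One can use singular schemes, stacks or arbitrary homotopy colimits of varieties, and one can let the composition maps be zigzags. Morel--Voevodsky homotopy theory \cite{MV} is the natural setting for such a construction.

Our notion of model (Definition \ref{model}) allows all of this. It also allows the constant presheaf on $\E_2$, so some models do exist. The theorem says that, as far as the Galois action is concerned, there is nothing besides this trivial model and its quadratic twists.

\subsection*{Content of the paper}

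The obstruction is a natural operation on logarithmic $1$-forms, defined on pairs of forms whose cup product vanishes. Section 2 sets up these forms on an arbitrary presheaf, and Section 3 constructs the operation. Its first application is that the inertia loops of $\PP^1-\{0,1,\infty\}$ are not represented by any zigzag of motivic spaces (Proposition \ref{tangential}). Section 4 proves the main theorem.

Section 5 concerns loop spaces. Infinite $\PP^1$-loop spaces have a recognition principle \cite{EHKSY}. For a single $\PP^1$-loop one might hope to imitate May's theorem, using a motivic form of $\E_2$. Theorem \ref{loops} shows that no such form acts.

\subsection*{What is not proved}

These results are negative. They do not decide the central problem left open by \cite{Hor}, which is whether $G_\Q\to\GT$ is surjective. They also say nothing against models in logarithmic schemes, in pro-objects or in stable categories of motives. We only work in characteristic zero.

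\subsection*{Related work}

Positive answers to the conjecture are known in logarithmic geometry, by work of Vaintrob \cite{Vai} and of Dupont, Panzer and Pym \cite{DPP}. Our theorem shows that these models cannot be converted into models in ordinary motivic homotopy theory with the same Galois action. The mixed Hodge structures on the chains of $\E_2$ are studied in \cite{CH}.

Lemma \ref{analytic} is the local part of the classical argument of Castelnuovo and de Franchis. For operads of smooth quasi-projective varieties, non-existence can be deduced from Arapura's version of their theorem \cite{Ara}, and we claim no novelty for that case. What is new is the passage to arbitrary colimits of varieties, where one cannot start from a fibration over a curve, together with the determination of the Galois action.

\section*{Notations}

\begin{itemize}
\item We write $\bar k$ for the algebraic closure of $k$ in $\C$, and $\Sm_k$ for the category of smooth affine $k$-schemes of finite type.
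\item Limits and colimits of spaces are homotopy limits and colimits. Profinite spaces are pro-objects in $\pi$-finite spaces, which agrees with the model used in \cite{Hor} by \cite{BHH}. Profinite completion is written $X\mapsto\h X$.
\item Cohomology has complex coefficients unless others are indicated.
\item As in \cite{Hor}, $\Psi\op$ is the algebraic theory of operads. Its objects $T_{\mathbf a}$ are indexed by finite sequences $\mathbf a=(a_1,\dots,a_m)$ of non-negative integers. The operad $\E_2$ has a single operation of arity $0$. It defines the functor $E_2:T_{\mathbf a}\mapsto\prod_i\E_2(a_i)$ on $\Psi\op$.
\item We write $a_{ij}=a_{ji}\in H^1(\E_2(n))$ for the winding class of the difference of the centers of the disks $i$ and $j$. For $i<j$ these classes form a basis. They satisfy Arnold's relation \cite{Arn}
\[a_{12}a_{23}+a_{23}a_{13}+a_{13}a_{12}=0.\]
\end{itemize}

\section*{Sketch of the proof}

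A presheaf $X$ on $\Sm_k$ has a Betti realization $rX$. It also has a skeleton $cX$, obtained by replacing each variety mapping to $X$ with its set of geometric components. The group $H^1(rX)$ splits naturally into $H^1(cX)$ and a part represented by differential forms. For a model $P$, the group $H^1(rP(2))$ is a line, so there are two cases.

Suppose that it is spanned by a logarithmic form. Arnold's relation gives two forms $\omega$ and $\eta$ on $P(3)$ with $\omega\wedge\eta=0$. We make a third form by keeping $\omega$ on the varieties where $\eta$ vanishes and putting $0$ on the others. The Castelnuovo--de Franchis argument shows that this is compatible with pull-back. The restrictions of the new form along the three composition maps are not those of any cohomology class, which is a contradiction.

So $H^1(rP(2))$ comes from the skeleton. A theorem of Stallings then shows that the entire homotopy type of $rP$ is recovered from $cP$. Hence $G_k$ acts through automorphisms of $\E_2$ \emph{before} completion, and Horel showed that these form the group $\mathrm O(2)$.

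\section{Spaces over a field}

\subsection*{Three realizations}

A \emph{$k$-space} is a presheaf of spaces on $\Sm_k$. A $k$-space $X$ is the colimit of the schemes $U$, indexed by the pairs $(U,x)$ with $U\in\Sm_k$ and $x\in X(U)$. We put
\[rX=\colim_{(U,x)}U(\C),\qquad cX=\colim_{(U,x)}\pi_0(U_{\bar k}),\qquad \Et X=\colim_{(U,x)}\Et(U_{\bar k}).\]
Here $\Et(U_{\bar k})$ is the profinite \'etale homotopy type, and the last colimit is taken in profinite spaces. The three functors preserve colimits. A map $f$ is a \emph{Betti equivalence} if $rf$ is a weak equivalence.

Since $\pi_0(U_{\bar k})=\pi_0(U(\C))$, there is a natural map $rX\to cX$. The group $G_k$ acts on $cX$ and on $\Et X$, and the natural map $\Et X\to\h{cX}$ is equivariant.

The comparison theorem gives a natural equivalence $\Et(U_{\bar k})\simeq\h{U(\C)}$, see \cite[\S12]{AM} and \cite{Car}. Profinite completion preserves colimits, so
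\begin{equation}\label{comparison}
\Et X\simeq\h{rX}.
\end{equation}
Under this equivalence, $\Et X\to\h{cX}$ is the completion of $rX\to cX$.

\begin{rem}\label{examples}
The following objects are $k$-spaces, and $r$ is their usual realization.

(1) Motivic spaces are the $\mathbb A^1$-invariant Nisnevich sheaves among $k$-spaces. The functor $r$ inverts motivic equivalences and induces the Betti realization \cite{DI}.

(2) A scheme or an algebraic stack $X$ locally of finite type over $k$ gives a $k$-space by restriction of its functor of points. The map $rX\to X(\C)$ is a weak equivalence, even if $X$ is singular. For $k=\C$ this follows from Blanc's theorem that the realization of a presheaf on affine schemes only depends on its restriction to the smooth ones \cite[\S3.4]{Bla}. The general case reduces to this one: a smooth affine $\C$-scheme is a cofiltered limit of objects of $\Sm_k$, so restriction to smooth schemes commutes with base change to $\C$. By \eqref{comparison}, the equivariant map from $\Et X$ to the usual profinite \'etale homotopy type of $X_{\bar k}$ is then an equivalence.

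(3) A simplicial scheme or stack gives a $k$-space by taking the colimit.
\end{rem}

\subsection*{Models}

\begin{defi}\label{model}
A \emph{model of $\E_2$ over $k$} is a functor $P$ from $\Psi\op$ to the $\infty$-category of $k$-spaces, together with an equivalence $r\circ P\simeq E_2$. We write $P(a_1,\dots,a_m)$ for $P(T_{\mathbf a})$.
\end{defi}

An operad in any of the categories of Remark \ref{examples} is a model if its realization is weakly equivalent to $\E_2$. The definition is more general, since $P$ need not preserve products. For example, composition is a zigzag
\[P(2)\times P(2)\longleftarrow P(2,2)\longrightarrow P(3)\]
whose first map is only required to be a Betti equivalence.

We use two theorems of Horel. The first says that the group of homotopy automorphisms of the levelwise completion $\h{E_2}$ is $\GT$ \cite[Theorem 8.4]{Hor}. The second says that the space of homotopy automorphisms of $\E_2$, or equivalently of $E_2$, is $\mathrm O(2)$ \cite[Theorem 8.5]{Hor}. Completion thus gives a map
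\[\iota:\Z/2=\pi_0\mathrm O(2)\longrightarrow\GT,\]
which sends the reflection to complex conjugation \cite[\S8]{Hor}.

For a model $P$, the group $G_k$ acts on $\Et\circ P\simeq\h{E_2}$. We denote the resulting homomorphism by
\[\rho_P:G_k\longrightarrow\GT.\]

\section{Logarithmic forms}

\subsection*{Forms on varieties}

Let $U\in\Sm_k$. Choose a smooth compactification $\bar U$ of $U_\C$ whose boundary $D$ is a normal crossings divisor, and put
\[\Omega^p_{\log}(U)=H^0(\bar U,\Omega^p(\log D)),\qquad \Omega^1_{\mathrm{reg}}(U)=H^0(\bar U,\Omega^1)\subset\Omega^1_{\log}(U).\]
These spaces of forms on $U(\C)$ are independent of $\bar U$ and are functorial in $U$. We need two consequences of the degeneration of the logarithmic Hodge spectral sequence \cite[3.2.13, 3.2.14]{Del}.
\begin{enumerate}
\item[(D1)] Logarithmic forms are closed, and $\Omega^p_{\log}(U)\to H^p(U(\C))$ is injective.
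\item[(D2)] The map $\Omega^1_{\log}(U)\oplus\overline{\Omega^1_{\mathrm{reg}}(U)}\to H^1(U(\C))$ is an isomorphism.
\end{enumerate}

\subsection*{Forms on $k$-spaces}

For a $k$-space $X$ we define
\[\Omega^1_{\log}(X)=\lim_{(U,x)}\Omega^1_{\log}(U),\qquad\Omega^1_{\mathrm{reg}}(X)=\lim_{(U,x)}\Omega^1_{\mathrm{reg}}(U).\]
An element $\omega\in\Omega^1_{\log}(X)$ is a family of forms $\omega_x\in\Omega^1_{\log}(U)$, indexed by $U\in\Sm_k$ and $x\in\pi_0X(U)$, which is compatible with pull-back. Note that $\Omega^1_{\mathrm{reg}}(X)\subset\Omega^1_{\log}(X)$.

\begin{prop}\label{splitting}
There is a decomposition, natural in the $k$-space $X$,
\[H^1(rX)=H^1(cX)\oplus\Omega^1_{\log}(X)\oplus\overline{\Omega^1_{\mathrm{reg}}(X)}.\]
Moreover, $H^2(cX)\to H^2(rX)$ is injective.
\end{prop}

\begin{proof}
Let $A(U)$ be the complex of smooth complex-valued forms on $U(\C)$. By de Rham's theorem, $\holim_{(U,x)}A(U)$ computes $H^*(rX)$.

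Let $B(U)\subset A(U)$ consist of the locally constant functions in degree $0$, of $\Omega^1_{\log}(U)\oplus\overline{\Omega^1_{\mathrm{reg}}(U)}$ in degree $1$, and of nothing in higher degrees. This is a presheaf of subcomplexes with zero differential. By (D2), the quotient $A(U)/B(U)$ has no cohomology in degrees $\le1$. The same is then true of its homotopy limit. Therefore
\[H^i\bigl(\holim_{(U,x)}B(U)\bigr)\longrightarrow H^i(rX)\]
is bijective for $i\leq 1$ and injective for $i=2$.

The presheaf $B$ is the direct sum of three presheaves, each concentrated in one degree. The homotopy limit of the one in degree $0$ is the cochain complex of $cX$. The homotopy limits of the other two have $H^1$ equal to $\Omega^1_{\log}(X)$ and $\overline{\Omega^1_{\mathrm{reg}}(X)}$. Both claims follow.
\end{proof}

From now on we regard $\Omega^1_{\log}(X)$ as a subspace of $H^1(rX)$, and we call its elements \emph{logarithmic classes}. By naturality, a Betti equivalence induces an isomorphism on each of the three summands.

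\subsection*{Fundamental groups}

\begin{prop}\label{pione}
Let $X$ be a $k$-space such that $rX$ is connected and $\pi_1(rX)$ is residually torsion-free nilpotent. If $\Omega^1_{\log}(X)=0$, then $\pi_1(rX)\to\pi_1(cX)$ is an isomorphism.
\end{prop}

\begin{proof}
Each map $U(\C)\to\pi_0U(\C)$ has connected homotopy fibers, and such maps are stable under colimits. Hence $cX$ is connected and the map on $\pi_1$ is surjective.

The hypothesis implies $\Omega^1_{\mathrm{reg}}(X)=0$. By Proposition \ref{splitting}, the map $rX\to cX$ is then an isomorphism on $H_1(-;\Q)$ and is surjective on $H_2(-;\Q)$. Since $H_2(cX;\Q)\to H_2(\pi_1(cX);\Q)$ is surjective, the homomorphism $\pi_1(rX)\to\pi_1(cX)$ has the same two properties.

Stallings' theorem \cite[Theorem 7.3]{Sta} says that such a homomorphism is injective on the quotient by each term of the rational lower central series. These terms have trivial intersection in $\pi_1(rX)$, so the homomorphism is injective.
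\end{proof}

\section{Cutting a form}

\subsection*{Construction of the operation}

\begin{lemm}\label{analytic}
Let $\omega$ and $\eta$ be closed holomorphic $1$-forms on a connected complex manifold $M$, with $\omega\wedge\eta=0$ and $\eta\neq0$. If $f:N\to M$ is a holomorphic map of manifolds and $f^*\eta=0$, then $f^*\omega=0$.
\end{lemm}

\begin{proof}
Let $v\in N$. On a ball around $f(v)$, write $\eta=dg$ and $\omega=dh$ with $g(f(v))=0$. The function $g$ is not identically zero, by the identity principle on $M$. Since $f^*\eta=0$, a connected neighborhood of $v$ is mapped into the hypersurface $Z=\{g=0\}$. It suffices to show that $h$ is locally constant on $Z$.

Near a smooth point of the reduced hypersurface $Z$, there are coordinates in which $g=z_1^m$. The equation $dg\wedge dh=0$ gives $\partial h/\partial z_j=0$ for $j\geq2$. So $h$ is locally constant on the smooth locus of $Z$. This locus meets each irreducible component in a connected dense subset, so $h$ is constant on each irreducible component. The components form a locally finite closed cover of $Z$, and the claim follows.
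\end{proof}

\begin{cons}\label{cut}
Let $X$ be a $k$-space and let $\omega,\eta\in\Omega^1_{\log}(X)$ satisfy $\omega\smile\eta=0$ in $H^2(rX)$. For $x\in X(U)$, we define a form $\cut\omega\eta_x\in\Omega^1_{\log}(U)$ separately on each connected component $M$ of $U(\C)$:
\[\cut\omega\eta_x|_M=\begin{cases}\omega_x|_M&\text{if }\eta_x|_M=0,\\ 0&\text{if }\eta_x|_M\neq0.\end{cases}\]
\end{cons}

\begin{prop}\label{natural}
These forms define an element $\cut\omega\eta\in\Omega^1_{\log}(X)$. For any map of $k$-spaces $f:Y\to X$ we have
\[f^*\cut\omega\eta=\cut{f^*\omega}{f^*\eta}.\]
Moreover $\cut\omega0=\omega$, and $\cut{\lambda\eta}\eta=0$ for every $\lambda\in\C$.
\end{prop}

\begin{proof}
For $x\in X(U)$, the class of the logarithmic form $\omega_x\wedge\eta_x$ is the restriction of $\omega\smile\eta$. By (D1), $\omega_x\wedge\eta_x=0$.

Let $V\to U$ be a map in $\Sm_k$. Let $N$ be a component of $V(\C)$ and let $M$ be the component of $U(\C)$ to which it maps. We compare the form defined on $N$ with the pull-back of the form defined on $M$.
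\begin{itemize}
\item If $\eta$ vanishes on $M$, then it vanishes on $N$. Both forms are the pull-back of $\omega$.
\item If $\eta$ is non-zero on $N$, then it is non-zero on $M$. Both forms are zero.
\item If $\eta$ is non-zero on $M$ and zero on $N$, then the first form is the pull-back of $\omega$ to $N$ and the second is zero. They agree by Lemma \ref{analytic}.
\end{itemize}
So the family is compatible with pull-back. The other assertions are immediate from the definition.
\end{proof}

\subsection*{Tangential base points}

The next statement is not needed later, but it is the simplest instance of the obstruction. It implies that the loop around a puncture, which is represented by a tangential base point, cannot be represented by motivic spaces.

\begin{prop}\label{tangential}
Let $C=\PP^1-\{0,1,\infty\}$. Consider a zigzag of $k$-spaces from $\Gm$ to $C$ whose backward maps are Betti equivalences. Then the induced map $H^1(C(\C))\to H^1(\C^\times)$ is zero.
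\end{prop}

\begin{proof}
A Betti equivalence induces an isomorphism on logarithmic classes which respects cup products and Construction \ref{cut}. So does the inverse of this isomorphism. The zigzag therefore gives a linear map
\[\phi:H^1(C(\C))=\Omega^1_{\log}(C)\longrightarrow\Omega^1_{\log}(\Gm)\]
which commutes with the construction. The construction is defined for all pairs of forms on $C$, as $H^2(C(\C))=0$.

The source of $\phi$ has dimension $2$ and its target has dimension $1$. Choose $\eta\neq0$ in the kernel. Since $C(\C)$ is connected, $\cut\omega\eta=0$ for every $\omega$. Hence $\phi(\omega)=\cut{\phi(\omega)}{0}=\phi(\cut\omega\eta)=0$.
\end{proof}

\section{Proof of the main theorem}

In this section $P$ is a model of $\E_2$ over $k$.

\subsection*{Arity two}

\begin{prop}\label{weight}
We have $\Omega^1_{\log}(P(2))=0$.
\end{prop}

\begin{proof}
Suppose not. The space $H^1(rP(2))$ has dimension one, so its generator $a_{12}$ is logarithmic.

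(1) Put $Y=P(2,2)$, so that $rY\simeq\E_2(2)\times\E_2(2)$. The pull-backs $a'$ and $a''$ of $a_{12}$ along the two projections $Y\to P(2)$ form a basis of $H^1(rY)$. Hence every class in $H^1(rY)$ is logarithmic.

(2) Write $\{1,2,3\}=\{i,j,l\}$ with $i<j$. Consider the operation which sends a pair $(p,q)$ of binary operations to $p\circ_1q$, relabelled so that the inputs of $q$ become $i$ and $j$. It is a morphism of $\Psi\op$, so it gives a map $\gamma_{ij}:Y\to P(3)$.

After realization, the disks $i$ and $j$ wind around each other as the two disks of $q$ do. Each of them winds around the disk $l$ as the two disks of $p$ do. Thus
\begin{equation}\label{pullback}
\gamma_{ij}^*a_{ij}=a'',\qquad\gamma_{ij}^*a_{il}=\gamma_{ij}^*a_{jl}=a'.
\end{equation}
For $\theta=c_{12}a_{12}+c_{13}a_{13}+c_{23}a_{23}$ this gives
\[\gamma_{13}^*\theta=c_{13}a''+(c_{12}+c_{23})a',\qquad\gamma_{23}^*\theta=c_{23}a''+(c_{12}+c_{13})a'.\]
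It follows that
\begin{equation}\label{injective}
(\gamma_{13}^*,\gamma_{23}^*):H^1(rP(3))\longrightarrow H^1(rY)\oplus H^1(rY)\quad\text{is injective.}
\end{equation}
This map respects the decomposition of Proposition \ref{splitting}. By (1), every class in $H^1(rP(3))$ is therefore logarithmic.

(3) Put $\omega=a_{12}-a_{13}$ and $\eta=a_{13}-a_{23}$. By Arnold's relation,
\[\omega\smile\eta=-(a_{12}a_{23}+a_{23}a_{13}+a_{13}a_{12})=0.\]
So $\theta=\cut\omega\eta\in H^1(rP(3))$ is defined. Let $b=a''-a'$, which is non-zero. By \eqref{pullback},
\[\gamma_{12}^*(\omega,\eta)=(b,0),\qquad\gamma_{13}^*(\omega,\eta)=(-b,b),\qquad\gamma_{23}^*(\omega,\eta)=(0,-b).\]
Proposition \ref{natural} now gives
\[\gamma_{12}^*\theta=b,\qquad\gamma_{13}^*\theta=0,\qquad\gamma_{23}^*\theta=0.\]
The last two equations and \eqref{injective} imply $\theta=0$, which contradicts the first.
\end{proof}

\subsection*{From cohomology to homotopy types}

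Let $\tau_{\leq1}$ denote the first Postnikov truncation.

\begin{theo}\label{skeleton}
The natural transformation $r\circ P\to\tau_{\leq1}\circ c\circ P$ is an equivalence.
\end{theo}

\begin{proof}
We first show that $H^1(rP(\mathbf a))=H^1(cP(\mathbf a))$ for every sequence $\mathbf a$. For $P(2)$ this follows from Propositions \ref{weight} and \ref{splitting}. For $P(0)$ and $P(1)$ there is nothing to prove.

Let $n\geq3$ and $i<j\leq n$. Put $W=P(n,0,\dots,0)$, with $n-2$ zeros. The projection $\pi:W\to P(n)$ is a Betti equivalence. Inserting the operations of arity $0$ in the inputs other than $i$ and $j$ gives a map $\varphi:W\to P(2)$ with $\varphi^*a_{12}=\pi^*a_{ij}$. So $\pi^*a_{ij}$ lies in $H^1(cW)$. As $\pi^*$ is an isomorphism on each summand of Proposition \ref{splitting}, the class $a_{ij}$ lies in $H^1(cP(n))$. These classes span $H^1(rP(n))$.

For a general $\mathbf a$, the space $H^1(rP(\mathbf a))$ is spanned by pull-backs along the projections $P(\mathbf a)\to P(a_i)$. This proves the claim. In particular $\Omega^1_{\log}(P(\mathbf a))=0$.

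The space $rP(\mathbf a)$ is aspherical, and its fundamental group is a product of pure braid groups. Such a group is residually torsion-free nilpotent \cite{FR}. The theorem now follows from Proposition \ref{pione}.
\end{proof}

\begin{coro}\label{normal}
For every $U\in\Sm_k$ and every map $U\to P(n)$, the map $U(\C)\to rP(n)$ is trivial on fundamental groups. In particular, $P(2)$ cannot be a normal variety.
\end{coro}

\begin{proof}
The composite $U(\C)\to rP(n)\to cP(n)$ factors through the discrete set $\pi_0U(\C)$, and the second map is injective on $\pi_1$. If $P(2)$ were a normal variety, a dense smooth affine open subset would surject onto $\pi_1(rP(2))=\Z$.
\end{proof}

\subsection*{The Galois action}

\begin{theo}\label{main}
For every model $P$ of $\E_2$ over $k$, there is a continuous character $\epsilon:G_k\to\Z/2$ such that $\rho_P=\iota\circ\epsilon$. Every continuous character arises in this way from some model.
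\end{theo}

\begin{proof}
Let $Q=\tau_{\leq1}\circ c\circ P$. This is a functor from $\Psi\op$ to spaces, and $G_k$ acts on it. By Theorem \ref{skeleton} it is equivalent to $E_2$. The action therefore defines a homomorphism
\[\epsilon:G_k\longrightarrow\pi_0\operatorname{Aut}(E_2)=\Z/2.\]

The composite $\Et\circ P\to\h{c\circ P}\to\h Q$ is $G_k$-equivariant. By \eqref{comparison} it is the completion of $r\circ P\to Q$, so it is an equivalence. Thus the action of an element of $G_k$ on $\h{E_2}$ is the completion of its action on $Q$. This says that $\rho_P=\iota\circ\epsilon$.

The reflection acts by $-1$ on $H_1(\E_2(2);\Z)$. So $\epsilon$ is the character of the action of $G_k$ on $H_1(cP(2);\Z)=\Z$. The $k$-space $P(2)$ is a filtered colimit of finite colimits of objects of $\Sm_k$, and a generator of this homology group comes from the skeleton of one of these finite colimits. An open subgroup of $G_k$ acts trivially on the geometric components of the finitely many schemes involved. It fixes the generator, so $\epsilon$ is continuous.

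Conversely, let $\epsilon$ be a continuous character and let $S\to\operatorname{Spec}k$ be the corresponding $\Z/2$-torsor. Let $\Z/2$ act on $E_2$ by reflection, regard $E_2(T_{\mathbf a})$ as a constant presheaf, and put
\[P(\mathbf a)=\bigl(S\times E_2(T_{\mathbf a})\bigr)_{h\Z/2}.\]
Since $r$ and $c$ preserve colimits, both $r\circ P$ and $c\circ P$ are equivalent to $(S(\bar k)\times E_2)_{h\Z/2}\simeq E_2$. The group $G_k$ acts on $S(\bar k)$ through $\epsilon$, so $\rho_P=\iota\circ\epsilon$.
\end{proof}

\begin{coro}
If $k$ is a number field, then $G_k$ does not act faithfully on the \'etale homotopy type of any model of $\E_2$ in the homotopy category of profinite weak operads. In particular, no model realizes the standard homomorphism $G_k\to\GT$.
\end{coro}

\section{$\PP^1$-loop spaces}

The action of $\E_2(2)$ on double loop spaces is induced by the collapse map
\[\kappa:\E_2(2)_+\wedge S^2\longrightarrow S^2\vee S^2.\]
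Suppose that a motivic operad $P$ acts naturally on the spaces $\Omega_{\PP^1}X$. Take $X=\PP^1\vee\PP^1$ and apply the binary operations to the two inclusions of $\PP^1$. This gives a map $P(2)_+\wedge\PP^1\to\PP^1\vee\PP^1$. If the action lifts that of $\E_2$ on double loop spaces, then this map realizes to $\kappa$. The following theorem therefore excludes any such action.

\begin{theo}\label{loops}
Let $P$ be a model of $\E_2$ over $k$. There is no map
\[\mu:P(2)_+\wedge\PP^1\longrightarrow\PP^1\vee\PP^1\]
in the pointed motivic homotopy category whose Betti realization is $\kappa$.
\end{theo}

\begin{proof}
Suppose that $\mu$ exists. Put $Y=P(2)$ and let $Z$ be the cofiber of $\mu$. We use integral motivic cohomology $H^{p,q}$ and the cycle map $H^{p,q}(X)\to H^p(rX;\Z)$. The cycle map is compatible with products, cofiber sequences and $\PP^1$-suspension, see \cite{Lev}.

(1) Let $e_1,e_2\in\tilde H^{2,1}(\PP^1\vee\PP^1)$ be the generators of the two summands. The class $\mu^*(e_1-e_2)$ lies in $\tilde H^{2,1}(Y_+\wedge\PP^1)=H^{0,0}(Y)$, which injects into $H^0(rY;\Z)$. Its image is zero, since $\kappa$ has degree one onto each sphere. So $e_1-e_2$ lifts to a class $\alpha\in\tilde H^{2,1}(Z)$.

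(2) We have $\tilde H^{4,2}(\PP^1\vee\PP^1)=H^{2,1}(\operatorname{Spec}k)^2=0$. Hence $\alpha^2$ is the image under the connecting map of a class
\[u\in\tilde H^{3,2}(Y_+\wedge\PP^1)=H^{1,1}(Y)=\lim_{(U,x)}\mathcal O^\times(U).\]
The Betti class of $u$ is a multiple of the logarithmic class $d\log u$. It vanishes by Proposition \ref{weight}. So the Betti class of $\alpha^2$ is zero.

(3) We now compute this class topologically. We have $\E_2(2)\simeq S^1$. The adjoint of $\kappa$ is a loop in $\Omega^2(S^2\vee S^2)$. After translation to the base component, it represents the Whitehead product of the two inclusions, up to sign. This is the usual description of the Browder operation \cite{Coh}; the corresponding framed link is the Hopf link with zero framings.

Let $g:S^2\vee S^2\to S^2$ have degrees $1$ and $-1$. Then $g\circ\kappa$ is null on the bottom cell of $S^1_+\wedge S^2$. It factors through a map $w:S^3\to S^2$ which represents $\pm[\mathrm{id},-\mathrm{id}]$, and so has Hopf invariant $\pm2$.

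We obtain a map from $rZ$ to the cofiber of $w$. It is an isomorphism on $H^4(-;\Z)\cong\Z$. It pulls the generator of $H^2$ back to the Betti class of $\alpha$, because a class in $H^2(rZ;\Z)$ is determined by its restriction to $S^2\vee S^2$. Thus the Betti class of $\alpha^2$ is twice a generator, contradicting (2).
\end{proof}

\subsection*{Remark about the framed operad}

The obstruction also applies to the framed little $2$-disks operad. This is the genus zero part of the operad of surfaces with boundary, so the obstruction applies to that operad as well.

\begin{prop}
Let $P$ be a functor from $\Psi\op$ to $k$-spaces whose Betti realization is the framed little $2$-disks operad. Then some class in $H^1(rP(2))$ is not logarithmic.
\end{prop}

\begin{proof}
Suppose that all these classes are logarithmic, and keep the notation of the proof of Proposition \ref{weight}. Besides the $a_{ij}$, the group $H^1(rP(n))$ has basis elements $t_i$ which record the rotation of the disk $i$. The group $H^1(rY)$ has the basis $a',t_1',t_2',a'',t_1'',t_2''$, consisting of logarithmic classes. Formula \eqref{pullback} becomes
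\begin{gather*}
\gamma_{ij}^*a_{ij}=a''+t_1',\qquad\gamma_{ij}^*a_{il}=\gamma_{ij}^*a_{jl}=a',\\
\gamma_{ij}^*t_i=t_1''+t_1',\qquad\gamma_{ij}^*t_j=t_2''+t_1',\qquad\gamma_{ij}^*t_l=t_2'.
\end{gather*}
A class killed by $\gamma_{13}^*$ is a multiple of $a_{12}-a_{23}$, and this class is not killed by $\gamma_{23}^*$. So \eqref{injective} still holds, and all classes in $H^1(rP(3))$ are logarithmic. Step (3) of that proof then applies with $b=a''+t_1'-a'$ and gives the same contradiction.
\end{proof}

\end{document}
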